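\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\II}{\mathrm{II}_1}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\title{Homology of the unitary group of $R^\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Group homology, $K$-theory, finite von Neumann algebras}
\subjclass{20J05, 46L10, 19D50}

\begin{document}

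\begin{abstract}
We show that the unitary group of an ultrapower of the hyperfinite $\II$ factor is acyclic
as a discrete group. The same holds for the general linear groups of its algebra of
affiliated operators, whose algebraic $K$-theory therefore vanishes in all positive degrees.
Every $\II$ factor embeds in a $\II$ factor with these properties. The proof replaces
infinite repetition, which a finite trace forbids, by a sum of tensor powers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to decide whether the unitary group of a factor of type $\II$
can be acyclic, and to determine the higher algebraic $K$-theory of the algebra of operators
affiliated with certain such factors. All groups are regarded as discrete.

Let $M$ be a von Neumann algebra with unitary group $\U(M)$. P.~de la Harpe and D.~McDuff
(\cite{HM}) proved in 1983 that if $M$ is properly infinite, then
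\[
\Ho_i(\U(M),\Z)=0\quad\mbox{for all } i\geq 1.
\]
Their method is the infinite repetition of Mather (\cite{Ma}) and Wagoner (\cite{Wa}). It
needs infinitely many orthogonal, equivalent, nonzero projections, and so it says nothing about
finite algebras.

When $M$ is a $\II$ factor, the first homology is understood. The group $\U(M)$ is perfect
(\cite{Br}, \cite{FH}). The group $M^\times$ is not, because of the Fuglede--Kadison
determinant. The determinant disappears on passing to the Murray--von Neumann algebra
$\Aff(M)$ of affiliated operators, and in fact $K_1(\Aff(M))=0$ (\cite{LR},
\cite[Chapter 9]{Lu}). To our knowledge, it has remained open whether there is any $\II$ factor for which $\U(M)$
is acyclic, or for which the higher $K$-groups of $\Aff(M)$ vanish.

Let $R$ be the hyperfinite $\II$ factor, let $\omega$ be a free ultrafilter on $\N$, and let
$R^\omega$ be the tracial ultrapower, which is again a $\II$ factor. In section
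\ref{sec:main} (Theorem \ref{thm:main}) we prove that
\[
\Ho_i(\U(R^\omega),\Z)=0\quad\mbox{for all } i\geq 1.
\]
The same argument shows that $\GL_m(\Aff(R^\omega))$ is acyclic for every $m\geq 1$, so that
\[
K_i(\Aff(R^\omega))=0\quad\mbox{for all } i\geq 1.
\]

Hyperfiniteness is not essential: every $\II$ factor is contained in a $\II$ factor for which
these conclusions hold (Corollary \ref{cor:embed}). In section \ref{sec:ex} we also show that
$\U(R^\omega)$ has no bounded cohomology with real coefficients in positive degrees, and we identify the
homology of the projective unitary group of $R^\omega$.

The factors obtained in this way do not have separable predual, and \emph{we do not decide
whether $\U(R)$ itself is acyclic}. What we can prove for $R$ is that it has a unital
endomorphism which induces the zero map on $\Ho_i(\U(R),\Z)$ and on $K_i(\Aff(R))$ for all
$i\geq 1$ (Corollary \ref{cor:endo}).

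The main ingredient is the following observation. A representation $\rho$ of a group can be
doubled in two ways, as $\rho\oplus\rho$ or as $\rho\otimes\rho$. With respect to a normalized
trace the two have the same effect on primitive homology classes, but only the first takes up
more room. Thus $\rho^{\otimes 2^j}$, placed under a projection of trace $2^{-j}$, is
homologically a copy of $\rho$, and infinitely many such copies fit under a projection of
finite trace.

The induction on the degree which turns this into a proof is that of Mather (\cite{Ma}) and of
Baumslag, Dyer and Heller (\cite{BDH}). Tensor powers are a familiar amplification device for
sofic and hyperlinear groups (see \cite{ES}), and the fact that tensor factors can be permuted
by unitaries of $R^\omega$ is a form of the approximately inner flip of Connes (\cite{Co}).

\subsection{Preliminaries and notation}\label{sec:prelim}
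We write $\N=\{0,1,2,\ldots\}$, and $S_\infty$ for the group of finitely supported
permutations of $\N$. The normalized trace of a $\II$ factor is denoted by $\tau$, and
$\|x\|_2=\tau(x^*x)^{1/2}$. Subalgebras are unital von Neumann subalgebras, and embeddings are
unital and normal. Two projections in a $\II$ factor are equivalent if they have the same trace,
and every value in $[0,1]$ is the trace of a projection.

The ultrapower $M^\omega$ is the algebra of norm-bounded sequences $(x_n)$ in $M$, modulo
those with $\lim_\omega\|x_n\|_2=0$. Subalgebras $A_n\subset M$ determine in the same way a
subalgebra $\prod_\omega A_n\subset M^\omega$, which is a $\II$ factor if the $A_n$ are.

For a finite von Neumann algebra $N$, the algebra $\Aff(N)$ of closed densely defined
affiliated operators is the Ore localization of $N$ at its non-zero-divisors, that is, at the
injective operators (see \cite[Chapter 8]{Lu}). We use two standard facts.
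\begin{enumerate}
\item Every element of $\Aff(N)$ has the form $ab^{-1}$ with $a,b\in N$. An embedding
$N\to M$ extends uniquely to an embedding $\Aff(N)\to\Aff(M)$, which we denote by the same letter.
Consequently, an element of $\Aff(M)$ which commutes with $N$ also commutes with $\Aff(N)$.
\item Let $(e_j)$ be a countable family of orthogonal projections in $M$ with sum $1$. Then
\[
\textstyle\prod_j e_j\Aff(M)e_j=\Aff\bigl(\bigoplus_j e_jMe_j\bigr)
\]
is a subalgebra of $\Aff(M)$. We write its elements as $\sum_jx_j$; no growth condition is
imposed on the $x_j$. An element $x\in \Aff(M)$ is determined by the products $xe_j$.
\end{enumerate}

Throughout, $G(N)$ stands for either one of the groups $\U(N)$ and $\Aff(N)^\times$, the
choice being fixed within each argument.

A group is \emph{acyclic} if its integral homology vanishes in positive degrees. It is enough
to check this with coefficients in $\Q$ and in each $\mathbb{F}_p$: the second condition makes the
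integral homology groups uniquely divisible, and the first makes them torsion.

\section{Replicable subalgebras}\label{sec:rep}

Let $M$ be a $\II$ factor. We call a subalgebra $N\subset M$ \emph{replicable} in $M$ if there
exist
\begin{enumerate}
\item[(a)] embeddings $\pi_i:N\to M$, for $i\in\N$, whose images commute pairwise, with
$\pi_0$ the inclusion;
\item[(b)] unitaries $u_\sigma\in M$, for $\sigma\in S_\infty$, such that
$u_\sigma\pi_i(x)u_\sigma^*=\pi_{\sigma(i)}(x)$ for all $i\in\N$ and $x\in N$;
\item[(c)] a $\II$ subfactor $Q\subset M$ which commutes with all the $\pi_i(N)$ and all the
$u_\sigma$.
\end{enumerate}
By (b), each $\pi_i$ preserves the trace. Replicability is retained when $N$ is made smaller or
$M$ is made larger.

We say that $M$ is \emph{locally replicable} if it contains an increasing sequence of
replicable subalgebras whose union is $\|\cdot\|_2$-dense.

\begin{lem}\label{lem:matrix}
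If $N$ is replicable in $M$, then $\Mat_m(N)$ is replicable in $\Mat_m(M)$ for all $m\geq 1$.
\end{lem}
\begin{proof}
Identify $M$ with $1\otimes M\subset \Mat_m(\C)\otimes M$ and put
$B_0=\Mat_m(\C)\otimes 1$. The factor $Q$ contains a copy of $R$. Hence it contains pairwise
commuting subfactors $Q_0,B_1,B_2,\ldots$, where $Q_0$ is of type $\II$ and
$B_i\cong\Mat_m(\C)$. For $b\in\Mat_m(\C)$ let $b_i$ be the corresponding element of $B_i$.

Let $\sigma\in S_\infty$. The $B_i$ with $\sigma(i)\neq i$ generate a full matrix algebra, all of whose
automorphisms are inner. So this algebra contains a unitary $w_\sigma$ with
$w_\sigma b_iw_\sigma^*=b_{\sigma(i)}$ for all $i$ and $b$. Every $B_i$ commutes with every
$\pi_j(N)$ and every $u_\sigma$. It follows that the embeddings
$b\otimes x\mapsto b_i\pi_i(x)$, the unitaries $w_\sigma u_\sigma$ and the subfactor $Q_0$
satisfy (a), (b) and (c).
\end{proof}

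In particular, if $M$ is locally replicable, then so is $\Mat_m(M)$.

\begin{cor}\label{cor:R}
The hyperfinite factor $R$ is locally replicable.
\end{cor}
\begin{proof}
The scalars are replicable in any $\II$ factor $P$: take $u_\sigma=1$ and $Q=P$. If
$A\subset R$ is a subfactor isomorphic to $\Mat_m(\C)$, then $R=A\otimes(A'\cap R)$, so $A$
is replicable by Lemma \ref{lem:matrix}. An increasing sequence of such subfactors has dense
union in $R$.
\end{proof}

Passing to an ultrapower removes the need for approximation:

\begin{lem}\label{lem:ultra}
If $M$ is locally replicable, then every countably generated subalgebra $N$ of $M^\omega$ is
replicable in $M^\omega$.
\end{lem}
\begin{proof}
Let $A_0\subset A_1\subset\cdots$ be replicable subalgebras of $M$ with dense union. Let
$\pi_i^k$, $u_\sigma^k$, $Q^k$ be the data attached to $A_k$, and let $E_k:M\to A_k$ be the
trace-preserving conditional expectation.

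Represent generators $x^0,x^1,\ldots$ of $N$ by bounded sequences $(x^r_n)_{n}$. For each
$n$ choose $k(n)$ so large that
\[
\|x^r_n-E_{k(n)}(x^r_n)\|_2<2^{-n}\quad\mbox{for all } r\leq n.
\]
Then $x^r$ is also represented by the bounded sequence $(E_{k(n)}(x^r_n))_n$. Hence $N$ is contained in
$A=\prod_\omega A_{k(n)}$.

Since the $\pi^k_i$ preserve the trace, the formula $\pi_i((a_n))=(\pi_i^{k(n)}(a_n))$
defines trace-preserving embeddings $A\to M^\omega$. Together with the unitaries
$u_\sigma=(u_\sigma^{k(n)})$ and the $\II$ factor $Q=\prod_\omega Q^{k(n)}$, they satisfy (a),
(b) and (c), because the required identities hold in each coordinate. Thus $A$ is replicable, and so is $N$.
\end{proof}

\section{Sums of tensor powers}\label{sec:sums}

\textit{In this section $N$ is a replicable subalgebra of a $\II$ factor $M$, and
$\pi_i$, $u_\sigma$, $Q$ are as in section \ref{sec:rep}.}

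For a finite set $I\subset\N$ and $g\in G(N)$, let
\[
\pi_I(g)=\prod_{i\in I}\pi_i(g),
\]
with $\pi_\emptyset(g)=1$. By (a), $\pi_I$ is a homomorphism from $G(N)$ to $G(M)$. Its image
commutes with $Q$, and with the image of $\pi_J$ whenever $I\cap J=\emptyset$.

By a \emph{pattern} we mean a countable family $D=(e_j,I_j)_j$, where the $e_j$ are orthogonal
projections in $Q$ with sum $1$ and the $I_j$ are finite subsets of $\N$. A pattern defines a
homomorphism
\[
\varphi_D:G(N)\to G(M),\qquad \varphi_D(g)=\sum_j e_j\pi_{I_j}(g).
\]
The sum is that of section \ref{sec:prelim}; if $g$ is unitary, it is a unitary of $M$. When
describing a pattern we will omit the projection on which $I_j=\emptyset$.

The \emph{weight} of $D$ is the function
\[
w_D(n)=\sum_{|I_j|=n}\tau(e_j),\qquad n\geq 1.
\]

\begin{lem}\label{lem:weight}
If $w_D=w_{D'}$, then $\varphi_D$ and $\varphi_{D'}$ are conjugate by a unitary of $M$.
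\end{lem}
\begin{proof}
Write $[n]=\{0,\ldots,n-1\}$. For each $j$ choose $\sigma_j\in S_\infty$ carrying $I_j$ onto
$[\,|I_j|\,]$. By (c), $v=\sum_je_ju_{\sigma_j}$ is a unitary which commutes with each $e_j$.
By (b),
\[
v\varphi_D(g)v^*=\sum_je_j\pi_{\sigma_j(I_j)}(g)=\sum_{n\geq 0}p_n\pi_{[n]}(g),
\qquad\mbox{where } p_n=\sum_{|I_j|=n}e_j.
\]
In the same way, $\varphi_{D'}$ is conjugate to $\sum_np'_n\pi_{[n]}$. The hypothesis says that
$\tau(p_n)=\tau(p'_n)$ for $n\geq 1$, and this equality follows for $n=0$ since both families
have sum $1$. As $Q$ is a $\II$ factor, there is a unitary $w\in Q$ with $wp_nw^*=p'_n$ for all
$n$. It commutes with every $\pi_{[n]}(g)$, and so conjugates the first sum to the second.
\end{proof}

Fix a field $F$ and an integer $d\geq 1$. We will say that a group homomorphism
$f:\Gamma\to\Gamma'$ is \emph{$d$-null} if it induces the zero map on $\Ho_i(-,F)$ for $0<i<d$.
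Every homomorphism is $1$-null. The next lemma is well known (compare \cite{Ma}, \cite{BDH}).

\begin{lem}\label{lem:add}
Let $f:\Gamma\to\Gamma'$ be $d$-null. Let $\alpha,\beta:\Gamma'\to \Gamma''$ be homomorphisms
whose images commute, and let $\alpha\beta$ be their pointwise product. Then
\[
(\alpha\beta)_*f_*=\alpha_*f_*+\beta_*f_*:\Ho_d(\Gamma,F)\to\Ho_d(\Gamma'',F).
\]
\end{lem}
\begin{proof}
We have $(\alpha\beta)\circ f=\mu\circ(f\times f)\circ\Delta$, where $\Delta$ is the diagonal
of $\Gamma$ and $\mu(g,h)=\alpha(g)\beta(h)$. Let $z\in\Ho_d(\Gamma,F)$. Under the K\"unneth
isomorphism,
\[
\Delta_*z-z\otimes 1-1\otimes z\ \in\
\bigoplus_{0<i<d}\Ho_i(\Gamma,F)\otimes\Ho_{d-i}(\Gamma,F).
\]
This subspace is annihilated by $f_*\otimes f_*$. Finally, $\mu_*$ sends $f_*z\otimes 1$ to
$\alpha_*f_*z$ and $1\otimes f_*z$ to $\beta_*f_*z$.
\end{proof}

\begin{prop}\label{prop:key}
Let $f:\Gamma\to G(N)$ be $d$-null. Then the composite
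\[
\Ho_d(\Gamma,F)\to\Ho_d(G(N),F)\to\Ho_d(G(M),F)
\]
is zero.
\end{prop}
\begin{proof}
For a homomorphism $\varphi:G(N)\to G(M)$, let $[\varphi]$ denote the map $\varphi_*f_*$ on
$\Ho_d(\Gamma,F)$. Inner automorphisms act trivially on homology. So, by Lemma \ref{lem:weight},
$[\varphi_D]$ depends only on $w_D$.

Choose pairwise orthogonal projections $e_j,e'_j\in Q$, for $j\geq 0$, with
\[
\tau(e_j)=\tau(e'_j)=2^{-j-2}.
\]
Their total sum is $1$. For each $j$ choose disjoint sets $I_j,I'_j\subset\N$ with $2^j$
elements each. Let $\alpha$, $\alpha'$, $\alpha''$ be the homomorphisms attached to the patterns
\[
(e_j,I_j)_{j\geq 0},\qquad (e_j,I'_j)_{j\geq 0},\qquad (e'_j,I_j)_{j\geq 0}.
\]
These have the same weight, so $[\alpha]=[\alpha']=[\alpha'']$.

The images of $\alpha$ and $\alpha'$ commute, because $I_j\cap I'_j=\emptyset$. The images of
$\alpha$ and $\alpha''$ commute, because they are supported under orthogonal projections. Lemma
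\ref{lem:add} therefore gives
\begin{equation}\label{eq:double}
[\alpha\alpha']=2[\alpha]=[\alpha\alpha''].
\end{equation}

Now $\alpha\alpha'$ belongs to the pattern $(e_j,I_j\cup I'_j)_{j\geq 0}$. Its weight takes the
value $2^{-j-2}$ at $2^{j+1}$ for $j\geq 0$, and is zero elsewhere.

On the other hand, $\alpha\alpha''$ belongs to the pattern $(e_j+e'_j,I_j)_{j\geq 0}$.
Separating the term $j=0$, we obtain $\alpha\alpha''=\gamma\delta$, where $\gamma$ and $\delta$
belong to
\[
(e_0+e'_0,I_0)\qquad\mbox{and}\qquad (e_j+e'_j,I_j)_{j\geq 1}
\]
respectively. The images of $\gamma$ and $\delta$ commute. The weight of $\delta$ takes the
value $2^{-j-1}$ at $2^j$ for $j\geq 1$, and is zero elsewhere. This is exactly the weight of
$\alpha\alpha'$. Hence
\[
[\alpha\alpha'']=[\gamma]+[\delta]=[\gamma]+[\alpha\alpha'],
\]
and comparison with (\ref{eq:double}) shows that $[\gamma]=0$.

Finally, put $e=e_0+e'_0$, so that $\tau(e)=\frac12$. The inclusion $\pi_0:G(N)\to G(M)$ is
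the product of the two homomorphisms attached to $(e,\{0\})$ and $(1-e,\{0\})$. Their images
commute, and each has the same weight as $\gamma$. Thus $[\pi_0]=2[\gamma]=0$.
\end{proof}

\section{The homology of $\U(M^\omega)$ and of $\GL_m(\Aff(M^\omega))$}\label{sec:main}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $M$ be a locally replicable $\II$ factor; for example, $M=R$. Then:
\begin{enumerate}
\item The group $\U(M^\omega)$ is acyclic.
\item The group $\GL_m(\Aff(M^\omega))$ is acyclic for every $m\geq 1$.
\item $K_i(\Aff(M^\omega))=0$ for every $i\geq 1$.
\end{enumerate}
\end{thm}
\begin{proof}
That $R$ satisfies the hypothesis is Corollary \ref{cor:R}.

Let $F$ be a field and $d\geq 1$. Assume inductively that $\Ho_i(G(M^\omega),F)=0$ for
$0<i<d$, and let $z\in\Ho_d(G(M^\omega),F)$. Then $z$ comes from a finitely generated subgroup
$\Gamma\subset G(M^\omega)$.

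Since $\Gamma$ is countable, each of the spaces $\Ho_i(\Gamma,F)$, $0<i<d$, is spanned by
countably many cycles of the bar complex. By the inductive assumption, each of these cycles is
the boundary of a finite chain in $G(M^\omega)$. Let $\Gamma'$ be the subgroup generated by
$\Gamma$ and by the elements occurring in these chains. It is countable, and the inclusion
$\Gamma\to\Gamma'$ is $d$-null.

There is a countably generated subalgebra $N\subset M^\omega$ with $\Gamma'\subset G(N)$. For
$G=\U$, take the subalgebra generated by $\Gamma'$. In the other case, write each element of $\Gamma'$ as
$ab^{-1}$ with $a,b\in M^\omega$, and take the subalgebra generated by all the $a$ and $b$. The
inclusion $\Gamma\to G(N)$ is $d$-null, and $N$ is replicable in $M^\omega$ by Lemma
\ref{lem:ultra}. Proposition \ref{prop:key} now gives $z=0$.

As $F$ was arbitrary, $G(M^\omega)$ is acyclic. This proves (1) and the case $m=1$ of (2).

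For general $m$ we have
\[
\GL_m(\Aff(M^\omega))=\Aff(\Mat_m(M)^\omega)^\times,
\]
and $\Mat_m(M)$ is locally replicable by Lemma \ref{lem:matrix}. So (2) follows from the case
$m=1$.

By (2), the union $\GL(\Aff(M^\omega))$ is acyclic. Hence $B\GL(\Aff(M^\omega))^+$ is simply
connected and has the homology of a point. It is therefore contractible, which is (3).
\end{proof}

\begin{rem}
The argument cannot apply to the group $N^\times$ of bounded invertible elements, which has a
determinant. It breaks down in the definition of $\alpha$: the norms $\|\pi_{I_j}(g)\|$ are in
general unbounded as $j\to\infty$.
\end{rem}

\section{Examples and further consequences}\label{sec:ex}

\subsection{Extensions of an arbitrary factor}
Let $N$ be a $\II$ factor. Let $S_\infty$ act on the tracial tensor power $N^{\otimes\N}$ by
permuting the factors, and put
\[
T(N)=\bigl(N^{\otimes\N}\rtimes S_\infty\bigr)\vt R.
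\]
We regard $N$ as the tensor factor with index $0$.

\begin{lem}\label{lem:wreath}
$T(N)$ is a $\II$ factor in which $N$ is replicable.
\end{lem}
\begin{proof}
Let $u_\sigma$ be the canonical unitaries of the crossed product, and let
$z=\sum_\sigma z_\sigma u_\sigma$ be a central element of it. The square-summable function
$\sigma\mapsto\|z_\sigma\|_2$ is constant on conjugacy classes. All nontrivial conjugacy classes
of $S_\infty$ are infinite, so $z$ lies in the factor $N^{\otimes\N}$ and is a scalar. Thus
$T(N)$ is a $\II$ factor. The coordinate embeddings, the $u_\sigma$ and $Q=1\otimes R$ satisfy
(a), (b) and (c).
\end{proof}

Define $N_0=N$ and $N_{n+1}=T(N_n)$, and let $N_\infty$ be the tracial completion of
$\bigcup_nN_n$. This is a $\II$ factor, with separable predual if $N$ has separable predual. By Lemma
\ref{lem:wreath} it is locally replicable. Applying Theorem \ref{thm:main} to $N_\infty$ and
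taking $P=N_\infty^\omega$, we obtain:

\begin{cor}\label{cor:embed}
Every $\II$ factor is a subfactor of a $\II$ factor $P$ such that $\U(P)$ and all the groups
$\GL_m(\Aff(P))$ are acyclic.
\end{cor}

To kill the homology of a given factor, no ultrapower is needed:

\begin{prop}\label{prop:tower}
For all $i\geq 1$ and $m\geq 1$, the inclusion $N\to N_\infty$ induces the zero map on
\[
\Ho_i(\U(-),\Z),\qquad \Ho_i(\GL_m(\Aff(-)),\Z)\qquad\mbox{and}\qquad K_i(\Aff(-)).
\]
\end{prop}
\begin{proof}
Fix $m$ and a field $F$, and put $G_n=G(\Mat_m(N_n))$. We claim that $G_n\to G_{n+d}$ is zero
on $\Ho_d(-,F)$ for all $n\geq 0$ and $d\geq 1$. By induction on $d$, the map
$G_n\to G_{n+d-1}$ is $d$-null. By Lemmas \ref{lem:wreath} and \ref{lem:matrix},
$\Mat_m(N_{n+d-1})$ is replicable in $\Mat_m(N_{n+d})$. The claim thus follows from Proposition
\ref{prop:key}.

Consequently $\bigcup_nG_n$ is acyclic, and the first two maps factor through the homology of
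such a union. Moreover, all the general linear groups of the ring $\bigcup_n\Aff(N_n)$ are acyclic,
so its $K$-groups vanish in positive degrees. The third map factors through these.
\end{proof}

If $N=R$, then each $N_n$ is injective, since $S_\infty$ is amenable. Hence $N_\infty$ is
injective, and $N_\infty\cong R$ by Connes' theorem (\cite{Co}) that $R$ is the only injective
$\II$ factor with separable predual. We conclude:

\begin{cor}\label{cor:endo}
There is an embedding $\theta:R\to R$ which induces the zero map on $\Ho_i(\U(R),\Z)$, on
$\Ho_i(\GL_m(\Aff(R)),\Z)$ and on $K_i(\Aff(R))$, for all $i\geq 1$ and $m\geq 1$.
\end{cor}

\begin{exa}
Let $M$ be any $\II$ factor and let $\Mat_m(\C)\subset M$ be a subfactor. Then the maps
\[
\Ho_i(\U(m),\Z)\to\Ho_i(\U(M),\Z)\qquad\mbox{and}\qquad K_i(\C)\to K_i(\Aff(M))
\]
are zero for all $i\geq 1$. Indeed, $\Mat_m(\C)$ lies in a hyperfinite subfactor of $M$, so we
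may assume that $M=R$. The restriction of $\theta$ to $\Mat_m(\C)$ is unitarily conjugate to
the inclusion, and $\theta$ fixes the scalars. Both assertions now follow from Corollary
\ref{cor:endo}.
\end{exa}

\subsection{The projective unitary group}
Let $\T$ be the circle group with the discrete topology, and let
$\PU(M^\omega)=\U(M^\omega)/\T$.

\begin{cor}
If $M$ is locally replicable, then
\[
\Ho_\bullet(\PU(M^\omega),\Z)\cong\Ho_\bullet(K(\T,2),\Z).
\]
In particular, $\Ho_2(\PU(M^\omega),\Z)\cong\T$, and $\U(M^\omega)$ is the universal central
extension of $\PU(M^\omega)$.
\end{cor}
\begin{proof}
The central extension is classified by a map $B\PU(M^\omega)\to K(\T,2)$ with homotopy fibre
$B\U(M^\omega)$. The fibre is acyclic by Theorem \ref{thm:main}, so the map is a homology
isomorphism. A central extension whose total group has vanishing $\Ho_1$ and $\Ho_2$ is universal.
\end{proof}

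\subsection{Bounded cohomology}
Following Berrick (\cite{Be}), a group $\Gamma$ is called \emph{binate} if for every finitely
generated subgroup $H$ there are a homomorphism $\psi:H\to\Gamma$ and an element $v\in\Gamma$
with
\begin{equation}\label{eq:binate}
h\,\psi(h)=v\,\psi(h)\,v^{-1}\quad\mbox{for all } h\in H.
\end{equation}
Binate groups are acyclic (\cite{Be}, \cite{Va}). Fournier-Facio, L\"oh and Moraschini
(\cite{FLM}) proved that their bounded cohomology with trivial real coefficients also vanishes in
all positive degrees. The next result therefore includes a second proof of Theorem
\ref{thm:main} (1).

\begin{thm}
If $M$ is locally replicable, then $\U(M^\omega)$ is binate. In particular,
$\Ho^i_b(\U(R^\omega),\mathbb{R})=0$ for all $i\geq 1$.
\end{thm}
\begin{proof}
Let $H\subset\U(M^\omega)$ be finitely generated. The subalgebra $N$ which it generates is
replicable by Lemma \ref{lem:ultra}, so section \ref{sec:sums} applies.

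Given $n\geq 1$, choose orthogonal projections $e_0,\ldots,e_{n-1}\in Q$ of trace $1/n$. Define
homomorphisms $H\to\U(M^\omega)$ by
\[
\psi_n(h)=e_0+\sum_{j=1}^{n-1}e_j\pi_{\{1,\ldots,j\}}(h),\qquad
\psi'_n(h)=e_0\pi_{\{1,\ldots,n\}}(h)+\sum_{j=1}^{n-1}e_j\pi_{\{1,\ldots,j\}}(h).
\]
Then $h\psi_n(h)=\sum_{j=0}^{n-1}e_j\pi_{\{0,\ldots,j\}}(h)$. This homomorphism and $\psi'_n$
have the same weight, namely $1/n$ at each of $1,\ldots,n$. By Lemma \ref{lem:weight} there is
a unitary $v_n$ with $h\psi_n(h)=v_n\psi'_n(h)v_n^*$ for all $h\in H$. Since $\psi_n(h)$ and
$\psi'_n(h)$ differ only under $e_0$,
\[
\|h\psi_n(h)-v_n\psi_n(h)v_n^*\|_2\leq 2/\sqrt{n}\quad\mbox{for all } h\in H.
\]

The ultrapower $M^\omega$ is countably saturated (\cite{FHS}). In particular, a countable system
of $*$-polynomial equations with coefficients in $M^\omega$, in countably many unitary unknowns,
has a solution as soon as each finite subsystem can be solved with arbitrarily small error in
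$\|\cdot\|_2$. We apply this to the unknowns $v$ and $\psi(h)$, $h\in H$, and to the system
consisting of (\ref{eq:binate}) and the equations $\psi(gh)=\psi(g)\psi(h)$. The pairs
$(\psi_n,v_n)$ are approximate solutions, so an exact solution exists.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} shows that every cycle of positive degree in $\U(R)$ bounds in $\U(R^\omega)$. Lifting a
bounding chain to $R$ gives relations which hold only up to small errors in $\|\cdot\|_2$, and
we have no method for correcting them. Thus the acyclicity of $\U(R)$, and the existence of a
$\II$ factor with separable predual and acyclic unitary group, are left open.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BDH} G.~Baumslag, E.~Dyer and A.~Heller, The topology of discrete groups,
\emph{J. Pure Appl. Algebra} 16 (1980), 1--47.

\bibitem{Be} A.~J.~Berrick, Universal groups, binate groups and acyclicity, in \emph{Group
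theory (Singapore, 1987)}, de Gruyter, 1989, 253--266.

\bibitem{Br} M.~Broise, Commutateurs dans le groupe unitaire d'un facteur,
\emph{J. Math. Pures Appl.} 46 (1967), 299--312.

\bibitem{Co} A.~Connes, Classification of injective factors, \emph{Ann. of Math.} 104 (1976),
73--115.

\bibitem{ES} G.~Elek and E.~Szab\'o, Hyperlinearity, essentially free actions and
$L^2$-invariants. The sofic property, \emph{Math. Ann.} 332 (2005), 421--441.

\bibitem{FH} T.~Fack and P.~de la Harpe, Sommes de commutateurs dans les alg\`ebres de von
Neumann finies continues, \emph{Ann. Inst. Fourier} 30 (1980), 49--73.

\bibitem{FHS} I.~Farah, B.~Hart and D.~Sherman, Model theory of operator algebras II: model
theory, \emph{Israel J. Math.} 201 (2014), 477--505.

\bibitem{FLM} F.~Fournier-Facio, C.~L\"oh and M.~Moraschini, Bounded cohomology and binate
groups, \emph{J. Aust. Math. Soc.} 115 (2023), 204--239.

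\bibitem{HM} P.~de la Harpe and D.~McDuff, Acyclic groups of automorphisms,
\emph{Comment. Math. Helv.} 58 (1983), 48--71.

\bibitem{Lu} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and
$K$-theory}, Springer, 2002.

\bibitem{LR} W.~L\"uck and M.~R\o rdam, Algebraic $K$-theory of von Neumann algebras,
\emph{$K$-Theory} 7 (1993), 517--536.

\bibitem{Ma} J.~N.~Mather, The vanishing of the homology of certain groups of homeomorphisms,
\emph{Topology} 10 (1971), 297--298.

\bibitem{Va} K.~Varadarajan, Pseudo-mitotic groups, \emph{J. Pure Appl. Algebra} 37 (1985),
205--213.

\bibitem{Wa} J.~B.~Wagoner, Delooping classifying spaces in algebraic $K$-theory,
\emph{Topology} 11 (1972), 349--370.

\end{thebibliography}
\end{document}
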